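# Total positivity of some polynomial matrices that enumerate labeled forests by descents: an analytic obstruction and two counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokal conjectured, in two forms, that the polynomials enumerating rooted forests by components and root descents are coefficientwise Hankel-totally positive jointly in both variables. We show that both conjectures are false, and that no shift of the descent variable or of the index repairs them. The proof rests on a general analytic obstruction to coefficientwise Hankel-total positivity. We also obtain two positive results for forests weighted by ascents and descents, jointly in both weights. A pointed version of the Schläfli–Gessel–Seo matrix is coefficientwise totally positive, and an infinite family of minors of the original matrix has nonnegative coefficients.

**MSC 2020:** 05A15 (primary); 05C30, 15B48, 42C05, 44A60 (secondary).

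## 1. Introduction and statement of results

Let $T(t)=\sum_{n\ge1}n^{n-1}t^n/n!$ be the tree function. Forests of rooted trees on $[n]$, with a weight $x$ per component, are counted by $F_n(x)=x(x+n)^{n-1}$, whose exponential generating function is $e^{xT(t)}$.

A matrix of real polynomials is *coefficientwise totally positive* if no minor has a negative coefficient. A sequence $(P_n)_{n\ge0}$ is *coefficientwise Hankel-totally positive* if its Hankel matrix $(P_{i+j})_{i,j\ge0}$ has this property. Sokal [9, Theorem 1.2] proved that $(F_n(x))_{n\ge0}$ is such a sequence, and asked which refinements by descents preserve the property.

One refinement gives a weight $1+w$ to each *root descent*, that is, to each child of a root that is smaller than that root. The resulting polynomials satisfy [9, Section 6.7]

$$\sum_{n\ge0}F_n^\sharp(x,w)\frac{t^n}{n!}=\exp\Big(x\,\frac{e^{wT(t)}-1}{w}\Big).\tag{1.1}$$

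The first few are:

| $n$ | $F_n^\sharp(x,w)$ |
|---|---|
| 0 | $1$ |
| 1 | $x$ |
| 2 | $(2+w)x+x^2$ |
| 3 | $(3+w)^2x+3(2+w)x^2+x^3$ |

Conjecture 6.11(b) of [9] asserts that this sequence is coefficientwise Hankel-totally positive jointly in $x$ and $w$. Conjecture 6.12(b) asserts the same in $x$ and $1+w$. Both were checked there up to size $11\times11$.

Two theorems support these conjectures. Chen and Sokal [1] proved that the coefficients of $x^1$, namely $((w+1+n)^n)_{n\ge0}$, are coefficientwise Hankel-totally positive in $1+w$. Zhu [11] proved coefficientwise Hankel-total positivity in $x$ for each fixed $w\ge-1$, and records the joint statements as open [11, Section 7.3]. Our first result settles them.

**Theorem 1.1.** *Fix $w_0\in\mathbb R$ and an integer $N\ge0$. The sequence $\big(F^\sharp_{n+N}(x,w_0+v)\big)_{n\ge0}$ is not coefficientwise Hankel-totally positive jointly in $x$ and $v$.*

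*More precisely, there is an integer $d$ such that, for every sufficiently large $r$, some $r\times r$ minor in the first $r$ rows and first $r+d$ columns of its Hankel matrix has a negative coefficient.*

Taking $N=0$ and $w_0=0$ or $w_0=-1$ disproves the two conjectures. Together with [1], the theorem also shows that Zhu's passage from real cumulants to moments [11] has no analogue for polynomial cumulants in the coefficientwise order.

Theorem 1.1 is an instance of a general obstruction. For $\mathbf c\in\mathbb R^m$ write $|\mathbf c|=(|c_1|,\dots,|c_m|)$.

**Theorem 1.2.** *Let $(P_n)_{n\ge0}$ be a sequence in $\mathbb R[w_1,\dots,w_m]$, and let $\mathbf c\in\mathbb R^m$. Suppose that there are constants $\tau,C>0$ such that:*

*(a) $(P_n(|\mathbf c|))_{n\ge0}$ is a Stieltjes moment sequence, and $P_n(|\mathbf c|)\le C(n+1)^C\,n!\,\tau^{-n}$ for all $n$.*

*(b) $P_n(\mathbf c)=\int_{\mathbb R}u^n\rho(u)\,du$ for all $n$, where $\rho:\mathbb R\to\mathbb R$ is real-analytic and the integrals converge absolutely.*

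*(c) $|\rho(u)|\ge u^{-C}e^{-\tau u}$ for $u\ge C$, and $|\rho(u)|\ge\exp(-|u|^C)$ for $u\le-C$.*

*Let $d$ be the number of sign changes of $\rho$, which is finite. Then, for every sufficiently large $r$, some $r\times r$ minor in the first $r$ rows and first $r+d$ columns of $(P_{i+j})_{i,j\ge0}$ has a negative coefficient.*

The idea is as follows. A polynomial with nonnegative coefficients is at least as large at $|\mathbf c|$ as its modulus at $\mathbf c$. Under (a) and (c), the representing measures at these two points have the same exponential decay on the right, but the one at $\mathbf c$ also extends indefinitely to the left. This extra room eventually makes the determinants at $\mathbf c$ too large. The effect is asymptotic, so small minors need not detect it.

A second refinement gives a weight $a$ to every descent and $b$ to every ascent. It leads to the Schläfli–Gessel–Seo polynomials [3, 6]

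$$P_n(x;a,b)=x\prod_{i=1}^{n-1}\big(x+ia+(n-i)b\big)=\sum_kP_{n,k}(a,b)\,x^k,\qquad P_0=1.$$

Their exponential generating function is $e^{xG(t)}$, where [9, Section 6.1]

$$\frac{e^{-aG}-e^{-bG}}{b-a}=t.\tag{1.2}$$

Conjecture 6.1(a) of [9] states that the matrix $P=(P_{n,k}(a,b))_{n,k\ge0}$ is coefficientwise totally positive. The case $a=b$ is proved in [9], and a $q$-analogue of that case is due to Gilmore [7]. In general the production matrix of $P$ is not coefficientwise totally positive [9]. We do not settle this conjecture, but we prove two results in its direction.

Define

$$P^\bullet_{n,k}(x,a,b)=\frac{n!}{k!}\,[t^n]\,e^{xG(t)}\big(tG'(t)\big)^k .$$

This counts forests on $[n]$ with $k$ marked vertices lying in distinct components, weighted by descents and ascents, with a weight $x$ for each unmarked component. In particular $P^\bullet_{n,0}=P_n(x;a,b)$.

**Theorem 1.3.** *The matrix $(P^\bullet_{n,k})_{n,k\ge0}$ is coefficientwise totally positive, jointly in $x,a,b$.*

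**Theorem 1.4.** *From any leading principal submatrix of $P$, delete any $r$ columns and the rows $k_1<\dots<k_r$. If*

$$k_{j+1}-k_j\ge r-j-1\qquad(1\le j<r),$$

*then the remaining determinant has nonnegative coefficients in $a,b$. In particular this holds whenever $r\le3$.*

Section 2 collects the preliminaries. Sections 3 and 4 prove Theorems 1.2 and 1.1. Section 5 is independent of these two sections and proves Theorems 1.3 and 1.4. Section 6 lists some open problems.

## 2. Preliminaries

### 2.1. Total positivity

We write $f\succeq g$ when $f-g$ has nonnegative coefficients. A bidiagonal matrix with entries $\succeq0$ is coefficientwise totally positive. By the Cauchy–Binet formula, so is a product of coefficientwise totally positive matrices [9, Section 2.1].

### 2.2. Hankel determinants of positive measures

For a positive measure $\nu$ on $\mathbb R$ with finite moments, put

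$$D_r(\nu)=\det\Big(\int u^{i+j}\,d\nu\Big)_{0\le i,j<r},\qquad h_n(\nu)=\inf\Big\{\int p^2\,d\nu:\ p\text{ monic of degree }n\Big\}.$$

Gram–Schmidt orthogonalization gives $D_r(\nu)=\prod_{n<r}h_n(\nu)$. We identify a measure with its density when it has one.

The following lower bound is the classical inequality underlying Szegő's theory [10, Chapter XII].

**Lemma 2.1.** *Let $\nu\ge0$ be a density with finite moments. Let $\omega$ be the arcsine probability measure on an interval $I=[A,A+4R]$, and suppose that $\log\nu$ is $\omega$-integrable. Then*

$$h_n(\nu)\ge\pi R^{2n+1}\exp\int_I\log\nu\,d\omega .$$

*Proof.* For every $\zeta\in\mathbb C$ we have $\int\log|u-\zeta|\,d\omega(u)\ge\log R$, with equality when $\zeta\in I$. Hence $\int\log p^2\,d\omega\ge2n\log R$ for every monic $p$ of degree $n$.

The density of $\omega$ is $\omega'(u)=\pi^{-1}[(u-A)(A+4R-u)]^{-1/2}$, so $-\int\log\omega'\,d\omega=\log(\pi R)$. Now apply Jensen's inequality to $\int_Ip^2\nu\,du=\int_Ip^2(\nu/\omega')\,d\omega$. $\square$

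We also need an upper bound.

**Lemma 2.2.** *Let $\mu$ be a positive measure on $[0,\infty)$ whose moments satisfy $m_n\le C(n+1)^Cn!$. Let $\chi$ be a polynomial that is nonnegative on $[0,\infty)$. Then*

$$h_n(\chi\mu)\le(n!)^2\,e^{O(\log n)}\qquad(n\to\infty).$$

*Proof.* Fix an integer $K\ge C+2$. Then $\sum_nm_n/(n+K)!<\infty$. On $[0,\infty)$, the function $\sum_nu^n/(n+K)!$ is bounded below by a positive multiple of $e^u(1+u)^{-K}$. Therefore

$$\int e^u(1+u)^{-K}\,d\mu<\infty.\tag{2.1}$$

The Laguerre polynomials satisfy $|L_n(u)|\le e^{u/2}$ for $u\ge0$ [10, (7.21.3)]. Iterating the recurrence

$$uL_n=(2n+1)L_n-(n+1)L_{n+1}-nL_{n-1}$$

gives $|u^mL_n(u)|\le(4n+4m)^me^{u/2}$ for $u\ge0$ and $m\ge1$.

Take $m=K+\deg\chi$. On $[0,\infty)$, the polynomial $\chi(u)(1+u)^K$ is at most a constant times $1+u^{2m}$. So (2.1) yields $\int L_n^2\chi\,d\mu=O(n^{2m})$. Since $(-1)^nn!\,L_n$ is monic, the lemma follows. $\square$

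### 2.3. The tree function

We use the following standard facts [2]. The function $T$ extends analytically to $\mathbb C\setminus[1/e,\infty)$, with continuous boundary values on each side of the cut. It satisfies $T=te^T$ and $T(1/e)=1$, and

$$T(t)=1-\sqrt{2(1-et)}+O(|1-et|)\qquad(t\to1/e),\tag{2.2}$$

$$T(t)=-(1+o(1))\log|t|\qquad(|t|\to\infty).\tag{2.3}$$

Both estimates hold uniformly in the cut plane.

## 3. Proof of Theorem 1.2

Replacing $P_n$ by $\tau^nP_n$ and enlarging $C$, we may assume that $\tau=1$ and $C\ge1$. By (a), there is a positive measure $\mu$ on $[0,\infty)$ with moments $P_n(|\mathbf c|)$.

By (c), the real zeros of $\rho$ lie in a compact interval. Since $\rho$ is analytic, there are finitely many. Let $\zeta_1,\dots,\zeta_d$ be those at which $\rho$ changes sign, and put

$$\nu(u)=\pm\rho(u)\prod_{p=1}^d(u-\zeta_p),\qquad\chi(u)=\prod_{p=1}^d(u+|\zeta_p|),$$

with the sign chosen so that $\nu\ge0$.

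### 3.1. What coefficientwise positivity would imply

Let $H$ be the submatrix of $(P_{i+j})$ formed by the first $r$ rows and first $r+d$ columns. Suppose that all its $r\times r$ minors have nonnegative coefficients. We claim that

$$D_r(\nu)\le D_r(\chi\mu).\tag{3.1}$$

Let $\mathcal L$ be the linear functional $u^n\mapsto P_n$, and let $y_1,\dots,y_d$ be new indeterminates. Then

$$\Big(\mathcal L\big(u^{i+j}\textstyle\prod_p(u+y_p)\big)\Big)_{0\le i,j<r}=HB_1\cdots B_d ,$$

where $B_p$ is a rectangular bidiagonal matrix with $y_p$ on the diagonal and $1$ on the subdiagonal. By Cauchy–Binet, the determinant $\mathcal D(\mathbf w,\mathbf y)$ of this matrix has nonnegative coefficients. Hence

$$|\mathcal D(\mathbf c,-\boldsymbol\zeta)|\le\mathcal D(|\mathbf c|,|\boldsymbol\zeta|),$$

which is (3.1). It remains to show that (3.1) fails for all large $r$.

### 3.2. A lower bound for $h_n(\nu)$

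Write $\log\nu(u)=-u+g(u)$. For large $n$ put $L=(\log n)^2$, and apply Lemma 2.1 on the interval $I=[-L,\,4n-L]$. The mean of its arcsine measure is $2n-L$, so

$$h_n(\nu)\ge\pi\,n^{2n+1}e^{-2n}\exp\Big(L+\int_Ig\,d\omega\Big).\tag{3.2}$$

Fix $U\ge C$ so large that $\prod_p|u-\zeta_p|\ge1$ whenever $|u|\ge U$. We split the integral in (3.2) into three parts.

1. On $[U,4n-L]$, hypothesis (c) gives $g\ge-C\log(4n)$.
2. On $[-U,U]$, the function $g$ is Lebesgue integrable, because $\nu$ is analytic and not identically zero. For large $n$ the density of $\omega$ is at most $1$ there. This part contributes $O(1)$.
3. On $[-L,-U]$, hypothesis (c) gives $g\ge-L^C-L$. For large $n$ we have $\omega([-L,0])\le\sqrt{L/n}$. This part contributes at least $-(L^C+L)\sqrt{L/n}$, which tends to $0$.

Thus $\int_Ig\,d\omega\ge-O(\log n)$. By (3.2) and Stirling's formula,

$$h_n(\nu)\ge(n!)^2\exp\big((\log n)^2-O(\log n)\big).\tag{3.3}$$

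### 3.3. Conclusion

Every $h_n(\nu)$ is positive. Multiplying (3.3) over $n<r$ gives

$$D_r(\nu)\ge\Big(\prod_{n<r}n!\Big)^2\exp\big(r(\log r)^2-O(r\log r)\big).$$

On the other hand, Lemma 2.2 gives

$$D_r(\chi\mu)\le\Big(\prod_{n<r}n!\Big)^2\exp\big(O(r\log r)\big).$$

So (3.1) is false for all sufficiently large $r$. $\square$

## 4. Proof of Theorem 1.1

We apply Theorem 1.2 with $\tau=1/e$ at the point $x=-1$, $w=-2$. There the generating function (1.1) is

$$E(t)=\exp\Big(\tfrac12\big(e^{-2T(t)}-1\big)\Big).$$

### 4.1. The signed density

**Lemma 4.1.** *There is an entire function $\rho$, real on $\mathbb R$, such that $F_n^\sharp(-1,-2)=\int_{\mathbb R}u^n\rho(u)\,du$ for all $n$, with absolutely convergent integrals.*

*Proof.* Let $t=\sigma+iy$ with $\sigma$ in a bounded set. By (2.3), as $|y|\to\infty$,

$$e^{-2T(t)}=\frac{t^2}{T(t)^2}=-(1+o(1))\frac{y^2}{(\log|y|)^2}.$$

Hence, uniformly for such $\sigma$,

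$$|E(\sigma+iy)|=O\big(e^{-|y|^{3/2}}\big).\tag{4.1}$$

For $\sigma<1/e$ define

$$\rho(u)=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}E(t)\,e^{-tu}\,dt.\tag{4.2}$$

By (4.1) and Cauchy's theorem, $\rho$ is entire and does not depend on $\sigma$. It is real on $\mathbb R$ because $E(\bar t)=\overline{E(t)}$.

For every $\sigma<1/e$, formula (4.2) gives $\rho(u)=O(e^{-\sigma u})$ on $\mathbb R$. So $\rho$ decays exponentially in both directions. Fourier inversion gives $\int e^{tu}\rho(u)\,du=E(t)$ for $\operatorname{Re}t<1/e$. Now compare Taylor coefficients at $t=0$. $\square$

### 4.2. The two tails

**Lemma 4.2.** *There is a constant $\kappa>0$ such that $\rho(u)\sim-\kappa\,u^{-3/2}e^{-u/e}$ as $u\to+\infty$.*

*Proof.* In (4.2), push the contour to the line $\operatorname{Re}t=1$, wrapping it around the cut $[1/e,1]$. By (4.1),

$$\rho(u)=\frac1\pi\int_{1/e}^1\operatorname{Im}E(t+i0)\,e^{-tu}\,dt+O(e^{-u}).$$

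Write $E=\mathcal E\circ T$, where $\mathcal E(z)=\exp\big(\tfrac12(e^{-2z}-1)\big)$. Then $\mathcal E(1)$ is real and $\mathcal E'(1)<0$. By (2.2), as $t\downarrow1/e$,

$$\operatorname{Im}E(t+i0)=\mathcal E'(1)\sqrt{2(et-1)}+O(et-1).$$

Watson's lemma finishes the proof. $\square$

**Lemma 4.3.** *For all sufficiently large $v$, we have $\rho(-v)\ge e^{-v^3}$.*

*Proof.* Put $s=-t$ and $z=-T(-s)$, so that $ze^z=s$. Then $E=e^{\psi(s)}$ with $\psi(s)=\tfrac12(e^{2z}-1)$. Since $dz/ds=e^{-z}/(1+z)$,

$$\psi'(s)=\frac{e^z}{1+z},\qquad\psi''(s)=\frac z{(1+z)^3},\qquad\psi'''(s)=\frac{z(1-2z)}{s(1+z)^5}.\tag{4.3}$$

On $(0,\infty)$ the function $\psi'$ increases from $1$ to $\infty$. For large $v$, choose $s_0>0$ with $\psi'(s_0)=v$, and let $z_0$ be the corresponding value of $z$. Then $s_0\to\infty$ and $z_0\sim\log v$. Consequently $s_0=z_0(1+z_0)v\le v^2$ for large $v$.

Taking $\sigma=-s_0$ in (4.2) gives

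$$\rho(-v)=\frac{e^{\psi(s_0)-vs_0}}{2\pi}\int_{\mathbb R}e^{\eta(y)}\,dy,\qquad\eta(y)=\psi(s_0+iy)-\psi(s_0)-ivy.\tag{4.4}$$

Put $\lambda=\psi''(s_0)\sim(\log s_0)^{-2}$ and $y_0=s_0^{1/4}$.

*The range $|y|\le y_0$.* By (2.3) and (4.3), $\psi'''=O(1/s_0)$ on the line $\operatorname{Re}s=s_0$. Hence

$$\eta(y)=-\tfrac12\lambda y^2+O(s_0^{-1/4}).$$

Since $\lambda y_0^2\to\infty$, this range contributes $(1+o(1))\sqrt{2\pi/\lambda}$ to the integral.

*The range $|y|>y_0$.* By (2.3), we have $|z|\to\infty$ and $\arg z\to0$ uniformly on the line $\operatorname{Re}s=s_0$ as $s_0\to\infty$. So $\operatorname{Re}\psi''>0$ on that line for large $v$, and $\operatorname{Re}\eta$ is concave. Because $\eta(0)=0$, for $\pm y>y_0$ we get

$$\operatorname{Re}\eta(y)\le\frac{|y|}{y_0}\operatorname{Re}\eta(\pm y_0)\le-\tfrac13\lambda y_0|y|.$$

This range contributes at most $6/(\lambda y_0)=o(1)$ in modulus.

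The integral in (4.4), which is real, therefore tends to $+\infty$. Since $\psi(s_0)\ge0$ and $vs_0\le v^3$, the lemma follows. $\square$

### 4.3. Conclusion

If a minor has nonnegative coefficients in $x$ and $w-w_0$, then it also has nonnegative coefficients in $x$ and $w-w_1$ for every $w_1\ge w_0$. So it suffices to treat $w_0\ge0$.

Take $P_n(x,v)=F^\sharp_{n+N}(x,w_0+v)$ and $\mathbf c=(-1,\,-2-w_0)$. By Lemmas 4.1–4.3, the density $u^N\rho(u)$ satisfies hypotheses (b) and (c) of Theorem 1.2, with $\tau=1/e$ and $C$ large enough.

The point $|\mathbf c|$ corresponds to $x=1$ and $w=2w_0+2>0$. There (1.1) gives

$$F_n^\sharp(1,w)=e^{-1/w}\sum_{j\ge0}\frac{w^{-j}}{j!}\,F_n(jw).$$

Each sequence $(F_n(jw))_{n\ge0}$ is a Stieltjes moment sequence, by [9, Theorem 1.2(b)]. So this convergent positive combination is one too, as is its shift by $N$.

Finally, $T(1/e)=1$ gives

$$\sum_{n\ge0}F^\sharp_n(1,w)\frac{e^{-n}}{n!}=\exp\Big(\frac{e^w-1}{w}\Big)<\infty.$$

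Hence $F^\sharp_{n+N}(1,w)=O\big((n+1)^Nn!\,e^n\big)$, and hypothesis (a) holds. Theorem 1.2 now yields Theorem 1.1. $\square$

**Remark.** The other parts of Conjectures 6.11 and 6.12 of [9] are true. Parts (c) are the theorem of [1]. For Conjecture 6.11(a), formula (1.1) shows that the coefficient matrix is the product of the forest matrix and the weighted Stirling subset matrix $(w^{n-k}S(n,k))_{n,k\ge0}$. Both factors are coefficientwise totally positive.

## 5. Proofs of Theorems 1.3 and 1.4

### 5.1. The pointed matrix

We identify the matrix as an eigenvector matrix of a totally positive triangular matrix, and then pass to compound matrices in the manner of Gantmacher and Krein [5].

*Proof of Theorem 1.3.* Put $Y=tG'(t)$. Differentiating (1.2) gives

$$Y=\frac{e^{-bG}-e^{-aG}}{ae^{-aG}-be^{-bG}}.$$

A direct calculation shows that $dY/dG=(1+aY)(1+bY)$, and so $tY'=Y(1+aY)(1+bY)$. Consequently

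$$t\frac d{dt}\big(e^{xG}Y^k\big)=e^{xG}\Big(kY^k+\big(x+k(a+b)\big)Y^{k+1}+kab\,Y^{k+2}\Big).\tag{5.1}$$

Let $Q=([t^n]e^{xG}Y^k)_{n,k\ge0}$. This matrix is unit-lower-triangular, and it differs from $(P^\bullet_{n,k})$ by positive row and column factors. Let $\Theta=\operatorname{diag}(0,1,2,\dots)$, and let $S$ have ones on the subdiagonal and zeros elsewhere. Then (5.1) reads

$$\Theta Q=Q\Lambda,\qquad\Lambda=(I+aS)(I+bS)\Theta+xS.$$

We first check that $\Lambda$ is coefficientwise totally positive. Its top row is zero. Deleting that row leaves $J+xI$, where $J$ is tridiagonal. The matrix $J$ is coefficientwise totally positive, being a submatrix of a product of bidiagonal matrices. Each principal minor of $J+xI$ is a sum of powers of $x$ times principal minors of $J$. Each nonzero minor of a tridiagonal matrix is a product of principal minors and off-diagonal entries. This proves the claim.

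Now consider the minor $Q_{A,K}$ with row set $A$ and column set $K$. Row $0$ of $Q$ is $(1,0,0,\dots)$, so we may assume that $0\notin A$. Order index sets componentwise. Then $Q_{A,K}=0$ unless $K\le A$, and $Q_{A,A}=1$.

Since $\Lambda$ is lower-triangular with diagonal $0,1,2,\dots$, Cauchy–Binet gives

$$\Big(\prod_{n\in A}n-\prod_{k\in K}k\Big)\,Q_{A,K}=\sum_{K<K'\le A}Q_{A,K'}\,\Lambda_{K',K}.$$

For $K<A$ the factor on the left is a positive integer. Downward induction on $K$ shows that $Q_{A,K}\succeq0$. $\square$

### 5.2. An exchange lemma

For power series $\phi_0,\dots,\phi_{s-1}$ over $\mathbb R[a,b]$, write

$$\phi_0\wedge\dots\wedge\phi_{s-1}=\det\big(\phi_j(t_i)\big)_{0\le i,j<s}.$$

Multiplying every $\phi_j$ by a series $g$ multiplies this determinant by $\prod_ig(t_i)$. We call this linear operation *multiplication by $g$*.

Given $\gamma_1,\dots,\gamma_{s-1}\succeq0$, let $\mathcal C(\gamma_1,\dots,\gamma_{s-1})$ be the set of formal sums, with coefficients $\succeq0$, of the determinants

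$$\bigwedge_{j=0}^{s-1}\Big(t^{m_j}\prod_{l=1}^j\frac t{1-\gamma_lt}\Big),\qquad0\le m_0\le\dots\le m_{s-1}.\tag{5.2}$$

Put $\mathcal C_s=\mathcal C(0,\dots,0)$. Then $\phi_0\wedge\dots\wedge\phi_{s-1}$ lies in $\mathcal C_s$ exactly when all maximal minors of the matrix $([t^n]\phi_j)$ are $\succeq0$.

The determinants (5.2) are those that define refined Grothendieck polynomials [8]. Our use of them was suggested by the positivity theorem of Ferroni, Morales and Panova [4].

**Lemma 5.1.** *Suppose that $u\succeq0$ and $\gamma_j\succeq u$ for $0\le j<s$. Then multiplication by $(1-ut)/(1-\gamma_0t)$ maps $\mathcal C(\gamma_1,\dots,\gamma_{s-1})$ into $\mathcal C(\gamma_0,\dots,\gamma_{s-2})$.*

*Proof.* Put $\phi_{m,j}=t^m\prod_{l=0}^{j-1}t/(1-\gamma_lt)$. After the multiplication, factor $j$ of (5.2) equals

$$\phi_{m_j,j}+(\gamma_j-u)\,\phi_{m_j,j+1}.\tag{5.3}$$

For any $m'\ge m$ we have

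$$\phi_{m,j+1}=\sum_{p=m+1}^{m'}\gamma_j^{\,p-m-1}\phi_{p,j}+\gamma_j^{\,m'-m}\phi_{m',j+1}.\tag{5.4}$$

Expand the factors from last to first. For $j=s-1$, let $m'\to\infty$ in (5.4). This writes the last factor as a nonnegative combination of the $\phi_{p,s-1}$ with $p\ge m_{s-1}$.

Suppose that factor $j+1$ has been replaced by $\phi_{m',j+1}$, where $m'\ge m_{j+1}\ge m_j$. Insert (5.4) into (5.3). The last term of (5.4) repeats factor $j+1$, so it drops out of the determinant. What remains is a nonnegative combination of the $\phi_{p,j}$ with $m_j\le p\le m'$.

At the end we have a nonnegative combination of determinants $\bigwedge_j\phi_{p_j,j}$ with $p_0\le\dots\le p_{s-1}$, as required. $\square$

Applying the lemma $s-1$ times with $u=\gamma_0=0$ shows that every cone $\mathcal C(\gamma_1,\dots,\gamma_{s-1})$ lies in $\mathcal C_s$. In particular, multiplication by $1/(1-\gamma t)$ preserves $\mathcal C_s$ when $\gamma\succeq0$. So does multiplication by $t$.

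Now define

$$R_k(t)=t^k\prod_{i=0}^k\frac1{1-(ia+(k-i)b)\,t}.$$

**Proposition 5.2.** *If $d\ge1$ and $s\le d+1$, then multiplication by $R_{k+d}/R_k$ preserves $\mathcal C_s$.*

*Proof.* Put $u_i=ia+(k-i)b$ and $\beta_l=la+(k+d-l)b$. Then $\beta_l\succeq u_i$ whenever $i\le l\le i+d$, and

$$\frac{R_{k+d}}{R_k}=t^d\prod_{l=0}^{d-1}\frac1{1-\beta_lt}\ \prod_{i=0}^k\frac{1-u_it}{1-\beta_{i+d}t}.$$

Apply Lemma 5.1 to the factors in the order written. The first product, where $u=0$, takes $\mathcal C_s$ into $\mathcal C(\beta_{d-1},\dots,\beta_{d-s+1})$.

At step $i$ of the second product, the relevant parameters are $\beta_{i+d},\dots,\beta_{i+d-s+1}$. Since $s\le d+1$, they are all $\succeq u_i$, so the lemma applies. The final cone lies in $\mathcal C_s$. $\square$

### 5.3. Minors of the Schläfli–Gessel–Seo matrix

*Proof of Theorem 1.4.* By (1.2), the compositional inverse of $G$ is $-f(-z)$, where $f(z)=(e^{az}-e^{bz})/(a-b)$. Hence

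$$(P^{-1})_{n,k}=(-1)^{n-k}M_{n,k},\qquad M_{n,k}=\frac{n!}{k!}\,[z^n]f(z)^k.$$

The function $f(z)^k/k!$ is the divided difference of $y\mapsto e^{yz}$ at the nodes $ia+(k-i)b$, $0\le i\le k$. Therefore $\sum_nM_{n,k}t^n=R_k(t)$.

By Jacobi's complementary-minor identity, the determinant in the theorem is a minor of $M$ with columns $k_1,\dots,k_r$. So it suffices to show that $R_{k_1}\wedge\dots\wedge R_{k_r}\in\mathcal C_r$.

Put $\Psi_j=\bigwedge_{l=j}^r(R_{k_l}/R_{k_j})$. We show by downward induction that $\Psi_j\in\mathcal C_{r-j+1}$, starting from $\Psi_r=1$.

The hypothesis says that $r-j\le k_{j+1}-k_j+1$. By Proposition 5.2, multiplying $\Psi_{j+1}$ by $R_{k_{j+1}}/R_{k_j}$ gives an element of $\mathcal C_{r-j}$. All its factors have zero constant term. Adjoining the factor $1$ in front therefore gives $\Psi_j\in\mathcal C_{r-j+1}$.

Finally, multiplication by $R_{k_1}$ preserves $\mathcal C_r$. $\square$

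## 6. Open problems

The proof of Theorem 1.1 does not exhibit a particular bad minor.

**Problem 6.1.** Find the smallest $r$ for which $(F_n^\sharp(x,w))_{n\ge0}$ fails to be coefficientwise Hankel-totally positive of order $r$.

Our argument changes the signs of both variables, so it leaves the following case undecided.

**Problem 6.2.** For fixed $x>0$, is $(F_n^\sharp(x,w))_{n\ge0}$ coefficientwise Hankel-totally positive in $w$?

Conjecture 6.1 of [9] remains open. For its part (a), the first minors not covered by Theorem 1.4 have $r=4$ and $k_2=k_1+1$.

**Problem 6.3.** Remove the gap condition from Theorem 1.4.
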